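\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\def\K{\mathbb K}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\I{\mathbb I}
\def\bI{\I_\bullet}
\def\wI{\I_\circ}
\def\bw{w_\bullet}
\def\br{\mathbf r}
\def\qs{\mathrm{qs}}
\def\tU{\widetilde{\mathbf U}}
\def\tUi{\widetilde{\mathbf U}^{\imath}}
\def\tUq{\widetilde{\mathbf U}^{\imath}_{\qs}}
\def\tbU{\widetilde{\mathbf U}_\bullet}
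\def\tT{\widetilde T}
\def\TT{\widetilde{\mathbf T}}
\def\bA{\mathbf A}
\def\bB{\mathbf B}
\def\bE{\mathbf E}
\def\cN{\mathcal N}
\def\cJ{\mathcal J}
\def\cM{\mathcal M}
\def\nat{\natural}
\def\botimes{\mathbin{\underline\otimes}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[Reduction to the quasi-split case]{Reduction of $\mathrm i$quantum groups to the quasi-split case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every universal iquantum group of symmetrizable Kac--Moody type reduces to a quasi-split one after a single element is inverted. The localization is a twisted tensor product of the quasi-split iquantum group with the same diagram involution and a localized quantum Borel algebra of the black subdiagram. The isomorphism is explicit. It matches the coideal structures up to a twist made from a quasi $R$-matrix, and it factors each ibraid group symmetry, up to rescaling, into quasi-split ones. The iquantum group itself is recovered from the tensor product by a finiteness condition. As a result, the iHall algebra realization and the Drinfeld presentations of quasi-split iquantum groups extend, in localized form, to Satake diagrams with black vertices.
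\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An admissible Satake diagram $(\I=\wI\sqcup\bI,\tau)$ determines a coideal subalgebra of a quantum group, called an iquantum group \cite{Let99,Ko14}. We work with the universal version $\tUi$, which lies in the Drinfeld double $\tU$ \cite{LW22,WZ23}. The diagram is quasi-split if it has no black vertices.

Canonical bases and $K$-matrices were constructed with black vertices allowed \cite{BW18,BK19}. Several other parts of the theory were developed for quasi-split diagrams only. These include the realization by iHall algebras \cite{LW22,LW23}, the Drinfeld presentations in affine type \cite{LW21,Z22,LWZ,LPWZ25}, the categorification \cite{BWW25}, and the closed rank one formulas for braid operators \cite{WZ25}. Passing beyond the quasi-split case is a recurring open problem; see \cite{Wa23,WZ25,CLPRW26}. The difficulty is that the generators $B_i=F_i+\tT_{\bw}(E_{\tau i})K_i'$ involve the longest element $\bw$ of the black Weyl group.

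Relative braid (or ibraid) group symmetries crossed this barrier recently. They were constructed in finite type in \cite{WZ23} and in quasi-split Kac--Moody type in \cite{Z23}. Lu and Zhou \cite{LZ26} obtained them for all Satake diagrams of Kac--Moody type, and computed them in terms of the star product of Kolb and Yakimov \cite{KY20,KY21}. Their formulas closely resemble the quasi-split formulas of \cite{CLPRW26}.

In this paper we relate the algebras themselves. Painting all black vertices white, and keeping $\tau$, gives a quasi-split diagram. For real Lie algebras this is the passage to the quasi-split inner form. Let $\tUq$ be the universal iquantum group of the new diagram. We show that $\tUi$, its coideal structure and its ibraid group symmetries can all be built from $\tUq$.

To state the results we rescale the generators as in \S\ref{sec:prelim}. Thus $f_j$, $e_j$, $b_i$ and $\kappa_i$ are scalar multiples of $F_j$, $K_j^{-1}E_j$, $B_i$ and $K_{\bw\alpha_{\tau i}}K_i'$. Let $\cN_+\subseteq\tUi$ be generated by the $e_j$, $j\in\bI$. It is a copy of the positive half of the black quantum group $\tbU$. Let $D\in\cN_+$ be the product of its fundamental $q$-central quantum minors, and put $\cN=\cN_+[D^{-1}]$. The algebras $\tUq$ and $\cN$ are graded by the root lattice. We form
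\begin{equation}\label{eq:A}
\bA=\bigl(\tUq\botimes\cN\bigr)\rtimes\K[K_j^{\pm1}\mid j\in\bI].
\end{equation}
As a vector space this is the tensor product of three subalgebras. For homogeneous $x\in\tUq$ and $a\in\cN$, the cross relations are
\begin{equation}\label{eq:cross}
xa=q^{(|x|,|a|)}ax,\qquad K_jx=q^{-(\alpha_j,|x|)}xK_j,\qquad K_ja=q^{-(\alpha_j,|a|)}aK_j .
\end{equation}
The two skew derivations of $\cN_+$ attached to $j\in\bI$ become inner in $\cN$. They are given by elements $y_j,y_j'\in\cN$; see Lemma~\ref{lem:y}.

\begin{introtheorem}[Theorem~\ref{thm:main}]\label{thm:A}
For every admissible Satake diagram of symmetrizable Kac--Moody type, the powers of $D$ form an Ore set in $\tUi$, and there is an algebra isomorphism
\[
\Phi:\bA\longrightarrow\tUi[D^{-1}].
\]
It is the identity on $\cN$ and on the $K_j$, and
\[
\Phi(b_i^{\qs})=b_i\quad(i\in\wI),\qquad
\Phi(b_j^{\qs})=f_j-y_j-\kappa_jy_j'\quad(j\in\bI).
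\]
Each $\Phi(\kappa_i^{\qs})$ is the product of $\kappa_i$ and a Laurent monomial in the quantum minors.
\end{introtheorem}

For the proof we embed $\tUi$ into an algebra with three layers of $q$-boson generators, with $\cN_+$ in the middle. Subtracting $y_j$ and $y_j'$ detaches the two outer layers from $\cN$. They then form an ordinary $q$-boson algebra, in which $\tUq$ appears in its standard form.

The algebra $\tUi$ can be read off from $\bA$. Solving the formulas of Theorem~\ref{thm:A} for $f_j$ and $\kappa_j$ gives an explicit copy of $\tbU$ in $\bA$, and $\tUi$ is the Harish-Chandra part of $\bA$ with respect to this subalgebra.

\begin{introtheorem}[Theorem~\ref{thm:HC}]\label{thm:B}
An element $x\in\tUi[D^{-1}]$ lies in $\tUi$ if and only if $\tbU x\tbU$ is a finitely generated right $\tbU$-module.
\end{introtheorem}

We next compare the coideal structures. Let $\Theta_\bullet$ be the quasi $R$-matrix of $\tbU$. Let $\cJ$ be obtained from it by substituting $y_j$ for $f_j$ in the first tensor factor. Extend the coproduct of $\tUq$ to a coaction $\Delta^{\qs}:\bA\to\bA\otimes\tU$ by $a\mapsto a\otimes K_{|a|}$ and $K_j\mapsto K_j\otimes K_j$.

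\begin{introtheorem}[Theorem~\ref{thm:twist}]\label{thm:C}
For all $x\in\bA$, we have
\[
\Delta\bigl(\Phi(x)\bigr)=\cJ\cdot(\Phi\otimes\id)\Delta^{\qs}(x)\cdot\cJ^{-1}.
\]
The element $\cJ$ is a cocycle, so that $\Phi$ gives an equivalence of module categories.
\end{introtheorem}

Finally, let $i\in\wI$ be such that $\bI\cup\{i,\tau i\}$ is of finite type. The relative simple reflection $\br_i$ permutes the black simple roots by a diagram automorphism $\pi_i$. It also belongs to the relative Weyl group of the quasi-split diagram, where it is usually not simple. Let $\TT^{\qs}_{\br_i}$ be the corresponding product of quasi-split ibraid group symmetries.

\begin{introtheorem}[Theorems~\ref{thm:braid1} and \ref{thm:braid2}]\label{thm:D}
Under $\Phi$, the automorphisms $\TT^{\qs}_{\br_i}\otimes\pi_i$ of $\bA$ preserve $\tUi$ and satisfy the relative braid relations. Each of them agrees with the ibraid group symmetry $\TT''_{i,+1}$ of $\tUi$, up to an automorphism which rescales the generators.
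\end{introtheorem}

The first assertion is a quick consequence of Theorem~\ref{thm:B}. It deduces the existence of a relative braid group action on $\tUi$ from the quasi-split case. The second assertion expresses the symmetries of \cite{WZ23,LZ26}, for every rank one type, through those of the three quasi-split rank one types.

Combining Theorems~\ref{thm:A} and \ref{thm:B} with the quasi-split literature, we obtain an iHall algebra realization and a Drinfeld presentation in the presence of black vertices (Corollaries~\ref{cor:Hall} and \ref{cor:Dr}). Both describe $\tUi[D^{-1}]$, with $\tUi$ as a distinguished subalgebra. We do not obtain a current presentation of $\tUi$ without inverting $D$. If $\bI\neq\emptyset$, then $D$ acts nilpotently on finite-dimensional $\tUi$-modules, so the localization does not see these modules.

Several earlier ideas enter. The relations among the white generators $B_i$ are known to have the quasi-split shape, with elements of $\tbU^+$ attached to the Cartan generators; the relations involving black vertices are more complicated \cite{Ko14,KY21}. Our embedding combines the Heisenberg double of \cite{KY20} with Kashaev's embedding of a Drinfeld double \cite{Kas97}, and its target is part of the bosonic extension of \cite{HL15,KKOP25}. Removing inner skew derivations is the method of Cauchon \cite{Cau03}. The form of Theorem~\ref{thm:A} was suggested by the opening of crossings for braid varieties \cite{CGGS24}, and it is analogous to the decomposition theorem for finite $W$-algebras \cite{Lo10}. For $\mathfrak{sl}_2$, a phenomenon related to Theorem~\ref{thm:C} occurs for open spin chains \cite{CGS22}.

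Section~\ref{sec:prelim} fixes conventions. Section~\ref{sec:boson} constructs the bosonic embedding. Theorems~\ref{thm:A} and \ref{thm:B} are proved in Section~\ref{sec:main}, Theorem~\ref{thm:C} in Section~\ref{sec:twist}, and Theorem~\ref{thm:D} in Section~\ref{sec:braid}. Section~\ref{sec:app} contains the applications.

\section{Quantum groups and iquantum groups}\label{sec:prelim}

This section collects the known facts that we use. The conventions are those of \cite{WZ23,LZ26}. The ground field $\K$ is the algebraic closure of $\mathbb Q(q)$. We write $x\doteq y$ if $x$ is a nonzero scalar multiple of $y$.

\subsection{Quantum groups}
Let $(a_{ik})_{i,k\in\I}$ be a symmetrizable generalized Cartan matrix, with root lattice $\Z\I$, symmetric form $(\alpha_i,\alpha_k)=\epsilon_ia_{ik}$ and Weyl group $W$. Put $q_i=q^{\epsilon_i}$. The algebra $\tU$ is generated by $E_i,F_i$ and commuting invertible elements $K_i,K_i'$. The relations are the quantum Serre relations and
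\[
E_iF_k-F_kE_i=\delta_{ik}\frac{K_i-K_i'}{q_i-q_i^{-1}},\qquad
K_\mu K_\nu'\,x=q^{(\mu-\nu,\operatorname{wt}x)}\,x\,K_\mu K'_\nu ,
\]
where $\operatorname{wt}E_i=\alpha_i=-\operatorname{wt}F_i$. The elements $K_i,K_i'$ are group-like, and
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=1\otimes F_i+F_i\otimes K_i' .
\]
We write $\tT_w$ for Lusztig's symmetry $\tT''_{w,+1}$.

Besides the weight we use the \emph{degree}, given by $|E_i|=0$ and $|F_i|=|K_i|=|K_i'|=\alpha_i$. The word homogeneous always refers to the degree. For homogeneous $x,y$ put
\[
[x,y]_q=xy-q^{(|x|,|y|)}yx .
\]
This bracket is a skew derivation in each argument. Set
\[
a_i=-q_i^{1/2}(q_i-q_i^{-1}),\quad c_i=1-q_i^{-2},\quad
f_i=a_iF_i,\quad e_i=-a_iK_i^{-1}E_i,\quad t_i=K_i'K_i^{-1}.
\]
Then $|f_i|=\alpha_i=-|e_i|$, and
\begin{gather}
[f_i,e_k]_q=\delta_{ik}c_i(1-t_i),\label{eq:fe}\\
\Delta(f_i)=f_i\otimes K_i'+1\otimes f_i,\qquad \Delta(e_i)=e_i\otimes K_i^{-1}+1\otimes e_i.\label{eq:cop}
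\end{gather}

The $f_i$ generate $\tU^-$. The $e_i$ generate a domain $\bE$, whose defining relations are the Serre relations. Let $\partial_i$ be the endomorphism of $\bE$ with
\[
\partial_i(e_k)=\delta_{ik}c_i,\qquad \partial_i(xy)=\partial_i(x)y+q^{(\alpha_i,|x|)}x\,\partial_i(y).
\]
Then $[f_i,x]_q\in\partial_i(x)+t_i\bE$ for $x\in\bE$. By \cite[1.2.15, \S33.1]{Lus93},
\begin{equation}\label{eq:ker}
\textstyle\bigcap_{i\in\I}\ker\partial_i=\K .
\end{equation}
If a family $x=(x_i)_{i\in\I}$ satisfies the Serre relations, we write $u(x)$ for the image of $u\in\tU^-$ under $f_i\mapsto x_i$.

\begin{lemma}\label{lem:sum}
Let $x,x'$ be families in an algebra such that $x_ix_k'=q^{(\alpha_i,\alpha_k)}x_k'x_i$ for all $i,k\in\I$.
\begin{enumerate}
\item Every quantum Serre polynomial $\mathsf S$ satisfies $\mathsf S(x+x')=\mathsf S(x)+\mathsf S(x')$.
\item Assume that $x$ and $x'$ satisfy the Serre relations. Let $\I'\subseteq\I$, and let $u\in\tU^-$ commute with $E_j$ for all $j\in\I'$. If $x$ vanishes outside $\I'$, then $u(x+x')=u(x')$. If $x'$ vanishes outside $\I'$, then $u(x+x')=u(x)$.
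\end{enumerate}
\end{lemma}

\begin{proof}
A noncommutative polynomial $u$ satisfies $u(x+x')=\sum u_{(1)}(x')u_{(2)}(x)$, where $u\mapsto\sum u_{(1)}\otimes u_{(2)}$ is the twisted coproduct of \cite[1.2.2]{Lus93}. Serre polynomials are primitive \cite[Lemma 4.10]{Ja96}, which gives (1). In (2), both skew derivations attached to each $j\in\I'$ kill $u$, by \cite[3.1.6]{Lus93}. Hence the coproduct of $u$ has no component in which one of the factors has degree in $\N\I'\setminus\{0\}$.
\end{proof}

\subsection{$\mathrm i$Quantum groups}
Let $(\I=\wI\sqcup\bI,\tau)$ be admissible in the sense of \cite[Definition 2.3]{Ko14}. In particular, $\bI$ is of finite type and $\bw\alpha_j=-\alpha_{\tau j}$ for $j\in\bI$. We allow $\bI=\I$. Put $\theta=-\bw\tau$. The isometries $\theta$, $\bw$ and $\tau$ are commuting involutions.

The algebra $\tUi$ is generated by the quantum group $\tbU$ of $\bI$ together with
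\[
B_i=F_i+\tT_{\bw}(E_{\tau i})K_i',\qquad (K_iK'_{\tau i})^{\pm1}\qquad(i\in\wI).
\]
We set
\begin{align*}
\kappa_i&=-q^{(\alpha_i,\bw\alpha_{\tau i})}K_{\bw\alpha_{\tau i}}K_i', & b_i&=a_iB_i=f_i+\kappa_i\tT_{\bw}(e_{\tau i}) &&(i\in\wI),\\
\kappa_j&=q_j^{-2}t_j, & b_j&=f_j &&(j\in\bI).
\end{align*}
The Cartan part $H$ of $\tUi$ is the Laurent polynomial ring in the $\kappa_i$ $(i\in\I)$ and the $K_j$ $(j\in\bI)$. For $\lambda=\sum\lambda_i\alpha_i$, put $\kappa_\lambda=\prod\kappa_i^{\lambda_i}$. We have $|b_i|=\alpha_i$ and $|\kappa_i|=(1-\theta)\alpha_i$. If $x$ is a monomial in the $f_k$ and $e_k$, then
\begin{equation}\label{eq:H}
\kappa_ix=q^{((1+\theta)\alpha_i,|x|)}x\kappa_i,\qquad K_jx=q^{-(\alpha_j,|x|)}xK_j .
\end{equation}
The formulas for $\tT_{\bw}$ on $\tbU$ (\cite[Lemma 3.4]{Ko14}, \cite[\S2.3]{LZ26}) read
\begin{equation}\label{eq:Tw}
\tT_{\bw}(f_{\tau j})=e_j,\qquad \tT_{\bw}(e_{\tau j})=\kappa_j^{-1}f_j\qquad(j\in\bI).
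\end{equation}

Let $\cN_+=\langle e_j\mid j\in\bI\rangle$. Fix a set $\mathfrak M$ of monomials $m$ such that the $m(f)$ form a basis of $\tU^-$.

\begin{proposition}\label{prop:basis}
\leavevmode
\begin{enumerate}
\item The elements $m(b)$, $m\in\mathfrak M$, form a basis of $\tUi$ as a right $\cN_+H$-module.
\item The $\tbU$-bimodule $\tUi$ is a direct sum of sub-bimodules which are free of finite rank on either side.
\end{enumerate}
\end{proposition}

Part (1) is \cite[Proposition 6.2]{Ko14}; see \cite[\S2]{WZ23} for the universal version. Part (2) holds because the Letzter map is a bimodule isomorphism from $\tUi$ onto the horospherical algebra. The latter is free over $\tbU H$, on either side, on a graded algebra whose components are finite-dimensional and stable under the adjoint action of $\tbU$; see \cite[\S2]{KY21} and \cite[\S2.4]{LZ26}.

The pair $(\I=\I\sqcup\emptyset,\tau)$ is again admissible. All objects attached to it carry the label $\qs$. Thus $\tUq$ is generated by $b_i^{\qs}=f_i+\kappa_i^{\qs}e_{\tau i}$ and $(\kappa_i^{\qs})^{\pm1}$, for $i\in\I$.

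\section{A bosonic realization of iquantum groups}\label{sec:boson}

In this section we describe the algebra $\cN$ and embed $\tUi$ into a $q$-boson algebra with three layers.

\subsection{The algebra $\cN$}
Let $P_\bullet$ be the weight lattice of $\bI$. An element of $\Z\I$ determines an element of $P_\bullet$ by restriction to the black coroots. We use the same letter for both.

\begin{proposition}[\cite{Ca95}; see also \cite{Jo95}]\label{prop:D}
There are nonzero homogeneous elements $D_\lambda\in\cN_+$, for dominant $\lambda\in P_\bullet$, such that $D_\lambda D_\mu=D_{\lambda+\mu}$ and
\[
|D_\lambda|=(\bw-1)\lambda,\qquad D_\lambda a=q^{-((1+\bw)\lambda,|a|)}aD_\lambda\quad(a\in\cN_+).
\]
Every homogeneous element of $\cN_+$ which commutes with each $e_j$ up to a nonzero scalar is a multiple of some $D_\lambda$.
\end{proposition}

Put $D=D_{\rho_\bullet}$, where $\rho_\bullet$ is the sum of the fundamental weights, and $\cN=\cN_+[D^{-1}]$. Then $D_\lambda\in\cN$ is defined and invertible for all $\lambda\in P_\bullet$.

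\begin{lemma}\label{lem:normal}
Let $0\ne x\in\cN$ be homogeneous and let $\nu\in\Z\I$. Suppose that $xa=q^{(\nu,|a|)}ax$ for all homogeneous $a\in\cN$. Then $x\doteq D_\lambda$, where
\[
2\lambda=-|x|-\nu\ \text{ in }P_\bullet,\qquad |x|=(\bw-1)\lambda .
\]
In particular, $x$ is a scalar if $[x,\cN]_q=0$ or $[\cN,x]_q=0$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:D} to $xD^n$ for large $n$. This gives $x\doteq D_\lambda$ with $|x|=(\bw-1)\lambda$ and $\nu=-(1+\bw)\lambda$ in $P_\bullet$. If $\nu=\pm|x|$, then $\lambda=0$.
\end{proof}

\begin{lemma}\label{lem:y}
For $j\in\bI$, there are unique elements $y_j,y_j'\in\cN$ of degree $\alpha_j$ such that
\[
[y_j,e_k]_q=\delta_{jk}c_j=[e_k,y_j']_q\qquad(k\in\bI).
\]
Explicitly, $y_j=c_j^{-1}D^{-1}\partial_j(D)$, and $y_j'$ is the image of $y_j$ under the anti-automorphism of $\cN$ fixing all $e_k$.
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma~\ref{lem:normal}. Since $\bw\rho_\bullet=-\rho_\bullet$, the element $D$ is central in $\cN_+$ and has degree $-2\rho_\bullet$. Applying $\partial_j$ to $Da=aD$ gives
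\[
\partial_j(D)a+q_j^{-2}D\partial_j(a)=\partial_j(a)D+q^{(\alpha_j,|a|)}a\,\partial_j(D).
\]
Hence $[\partial_j(D),a]_q=c_jD\partial_j(a)$, that is, $[y_j,a]_q=\partial_j(a)$. The anti-automorphism of $\cN_+$ fixing the $e_k$ preserves $\K D$ by Proposition~\ref{prop:D}. So it extends to $\cN$, and it turns the relation for $y_j$ into the relation for $y_j'$.
\end{proof}

We put $y_i=y_i'=0$ for $i\in\wI$.

\subsection{The embedding}
Let $\bB$ be the graded algebra with generators $p_i,e_i$ $(i\in\I)$ and $r_j$ $(j\in\bI)$, of degrees $\alpha_i$, $-\alpha_i$ and $\alpha_j$. Each of the three families satisfies the Serre relations, and
\begin{equation}\label{eq:B}
[p_i,e_k]_q=\delta_{ik}c_i,\qquad [e_k,r_j]_q=\delta_{jk}c_j,\qquad [p_i,r_j]_q=0 .
\end{equation}
Up to replacing $q$ by $q^{-1}$, this algebra lies in three consecutive layers of the bosonic extension. In particular, multiplication identifies $\bB$ with $\tU^-\otimes\bE\otimes\tbU^-$, the factors being generated by the three families \cite{KKOP25}. Note that $[p_i,x]_q=\partial_i(x)$ for $x\in\bE$.

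Form $\bB\rtimes H$ by means of \eqref{eq:H}, and filter it by the number of factors $p_i$.

\begin{proposition}\label{prop:eta}
Let $\tU^{\rm poly}\subseteq\tU$ be generated by $H$, all $f_i,e_i$, and the $K_i^{-1}$ with $i\in\wI$. There is a homomorphism $\eta:\tU^{\rm poly}\to\bB\rtimes H$ which is the identity on $\bE$ and $H$, and satisfies
\[
\eta(f_i)=p_i,\quad \eta(K_i^{-1})=0\quad(i\in\wI),\qquad \eta(f_j)=p_j+\kappa_jr_j\quad(j\in\bI).
\]
Its restriction to $\tUi$ is injective.
\end{proposition}

\begin{proof}
By the triangular decomposition, $\tU^{\rm poly}$ is defined by the Serre relations, the relations with Cartan elements, and \eqref{eq:fe}. For $i\in\wI$ we have $t_i\in HK_i^{-1}K_{\tau i}^{-1}$, so $t_i$ is sent to $0$.

Put $h_j=\kappa_jr_j$ for $j\in\bI$, and $h_i=0$ for $i\in\wI$. The exponent in $\kappa_jr_k=q^{2(\alpha_j,\alpha_k)}r_k\kappa_j$ is symmetric in $j,k$. Hence $h$ satisfies the Serre relations. From \eqref{eq:H} and \eqref{eq:B} we get
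\begin{equation}\label{eq:h}
h_jp_k=q^{(\alpha_j,\alpha_k)}p_kh_j,\qquad
[h_j,e_k]_q=-q^{(\alpha_j,\alpha_k)}\kappa_j[e_k,r_j]_q=-\delta_{jk}c_jt_j .
\end{equation}
The first identity and Lemma~\ref{lem:sum}(1) give the Serre relations for $h+p$. The second gives \eqref{eq:fe}. So $\eta$ exists.

For $m\in\mathfrak M$ and $a\in\cN_+H$, the leading term of $\eta(m(b)a)$ is $m(p)a$. Injectivity now follows from Proposition~\ref{prop:basis}(1).
\end{proof}

For $i\in\wI$, put $r_i=\tT_{\bw}(e_{\tau i})\in\bE$. Then, for \emph{all} $i\in\I$,
\begin{equation}\label{eq:etab}
\eta(b_i)=p_i+\kappa_ir_i,\qquad |r_i|=\theta\alpha_i .
\end{equation}

\begin{lemma}\label{lem:r}
The following hold in $\bB$.
\begin{enumerate}
\item The family $(r_i)_{i\in\I}$ satisfies the Serre relations.
\item $[e_j,r_k]_q=\delta_{jk}c_j$ for $j\in\bI$ and $k\in\I$.
\item $[p_i,r_k]_q=0$ unless $i\in\wI$ and $k=\tau i$. In that case it is a nonzero element of $\cN_+$.
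\end{enumerate}
\end{lemma}

\begin{proof}
(1) The elements $\tT_{\bw}(e_{\tau i})$, $i\in\I$, satisfy the Serre relations. By \eqref{eq:Tw}, their images under $\eta$ are $r_i$ for $i\in\wI$ and $r_j+\kappa_j^{-1}p_j$ for $j\in\bI$. The algebra $\bB\rtimes H$ is graded by the exponents of the generators of $H$. The component of exponent zero of these relations is the assertion.

For $k\in\bI$, parts (2) and (3) are contained in \eqref{eq:B}. Let $k\in\wI$.

(2) Apply $\tT_{\bw}$ to $[f_{\tau j},e_{\tau k}]_q=0$ and use \eqref{eq:Tw}.

(3) Let $j\in\bI$. Since $\tT_{\bw}(E_{\tau k})\in\tU^+\cap\tT_j(\tU^+)$, its commutator with $F_j$ lies in $K_j'\tU^+$, by \cite[38.1.6, 3.1.6]{Lus93}. Thus $[f_j,r_k]_q\in t_j\bE$ in $\tU$, which means that
\begin{equation}\label{eq:dr}
\partial_j(r_k)=0\qquad(j\in\bI,\ k\in\wI).
\end{equation}
The only white generator occurring in $r_k$ is $e_{\tau k}$, and it occurs linearly. So $\partial_i(r_k)=0$ for $i\neq\tau k$, and $\partial_{\tau k}(r_k)\in\cN_+$. The last element is nonzero by \eqref{eq:ker}.
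\end{proof}

Let $\bB'\subseteq\bB\rtimes H$ be generated by $\cN_+$, $H$ and all $p_i,r_i$. It contains $\eta(\tUi)$.

\begin{lemma}\label{lem:Ore}
The powers of $D$ form an Ore set of regular elements in each of $\tbU$, $\tUi$ and $\bB'$.
\end{lemma}

\begin{proof}
Filter $\bB$ by the total number of factors $p_i$ $(i\in\I)$ and $r_j$ $(j\in\bI)$. On the associated graded algebra, $D$ acts through multiplication in the domain $\bE$. Hence $D$ is regular.

Let $A$ be one of the three algebras and let $x$ be one of its generators. Then $xD-\xi Dx\in\cN_+H$ for some $\xi\in\K^\times$. Since $D$ is normal in $\cN_+H$, it follows that $xD^{n+1}\in D^nA$ and $D^{n+1}x\in AD^n$ for all $n$. This implies both Ore conditions.
\end{proof}

Consequently $\eta$ extends to an embedding $\tUi[D^{-1}]\to\bB'[D^{-1}]$.

\section{The quasi-split factor}\label{sec:main}

In this section we prove Theorems~\ref{thm:A} and \ref{thm:B}.

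\subsection{Detaching the middle layer}
In $\bB'[D^{-1}]$, set
\[
p_i^\nat=p_i-y_i,\qquad r_i^\nat=r_i-y_i'\qquad(i\in\I).
\]
By \eqref{eq:B} and Lemmas~\ref{lem:y} and \ref{lem:r}(2), we have
\begin{equation}\label{eq:detach}
[p_i^\nat,a]_q=0=[a,r_i^\nat]_q
\end{equation}
for $a=e_j$, $j\in\bI$. Hence \eqref{eq:detach} holds for all homogeneous $a\in\cN$.

\begin{lemma}\label{lem:Serre}
The families $p^\nat$, $r^\nat$, $y$ and $y'$ satisfy the Serre relations.
\end{lemma}

\begin{proof}
Let $\mathsf S$ be a Serre polynomial. By \eqref{eq:detach} and Lemma~\ref{lem:sum}(1), we have $0=\mathsf S(p)=\mathsf S(p^\nat)+\mathsf S(y)$. So $\mathsf S(p^\nat)$ is an element of $\cN$ of nonzero degree with $[\mathsf S(p^\nat),\cN]_q=0$. It vanishes by Lemma~\ref{lem:normal}, and so does $\mathsf S(y)$. The same argument applies to $r=y'+r^\nat$, by Lemma~\ref{lem:r}(1).
\end{proof}

\begin{proposition}\label{prop:z}
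There are elements $z_i\in\cN$ with $z_i\doteq D_{-\alpha_i}$ such that
\[
[p_i^\nat,r_k^\nat]_q=\delta_{k,\tau i}\,c_i\,z_i\qquad(i,k\in\I).
\]
They are given by $c_iz_i=\partial_i\tT_{\bw}(e_i)$ for $i\in\wI$, and $c_jz_j=-[y_j,y'_{\tau j}]_q$ for $j\in\bI$.
\end{proposition}

\begin{proof}
Put $z_{ik}=[p_i^\nat,r_k^\nat]_q$. Expanding $[p_i,r_k]_q$ and using \eqref{eq:detach}, we find
\[
z_{ik}=[p_i,r_k]_q-[y_i,y_k']_q .
\]
This lies in $\cN$ by Lemma~\ref{lem:r}(3). It has degree $\alpha_i+\theta\alpha_k$, and \eqref{eq:detach} gives
\[
z_{ik}\,a=q^{(\alpha_i-\theta\alpha_k,|a|)}a\,z_{ik}\qquad(a\in\cN).
\]
Suppose that $z_{ik}\ne0$. Lemma~\ref{lem:normal} then shows that $z_{ik}\doteq D_{-\alpha_i}$ and $\alpha_i+\theta\alpha_k=\alpha_i-\bw\alpha_i$. The last equation forces $k=\tau i$.

It remains to show that $z_{i,\tau i}\ne0$. For $i\in\wI$ this is Lemma~\ref{lem:r}(3). Let $i\in\bI$, put $k=\tau i$, and suppose that $z_{ik}=0$. Then $y_k'$ is killed by all the operators $[y_j,-]_q$, $j\in\bI$, which extend the $\partial_j$ to $\cN$. By \eqref{eq:ker}, some product $\partial$ of these operators sends $D$ to a nonzero scalar. Since $y_k'D\in\cN_+$, we get
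\[
y_k'\doteq\partial(y_k'D)\in\cN_+ .
\]
This is impossible, because $y_k'\neq0$ and $\cN_+$ is zero in degree $\alpha_k$.
\end{proof}

Note that $|z_i|=(1-\bw)\alpha_i$. For $i\in\I$, define
\begin{equation}\label{eq:natural}
e_i^\nat=r_{\tau i}^\nat z_i^{-1},\qquad
\kappa_i^\nat=q^{-(\alpha_i,\alpha_i-\bw\alpha_i)}\kappa_iz_{\tau i},\qquad
b_i^\nat=b_i-y_i-\kappa_iy_i' .
\end{equation}
The last two elements lie in $\tUi[D^{-1}]$. The three degrees are $-\alpha_i$, $\alpha_i+\alpha_{\tau i}$ and $\alpha_i$.

\begin{proposition}\label{prop:j}
There is a homomorphism $\jmath:\bB^{\qs}\rtimes H^{\qs}\to\bB'[D^{-1}]$ such that
\[
\jmath(p_i)=p_i^\nat,\qquad \jmath(e_i)=e_i^\nat,\qquad \jmath(\kappa_i^{\qs})=\kappa_i^\nat .
\]
Moreover, $\eta(b_i^\nat)=p_i^\nat+\kappa_i^\nat e_{\tau i}^\nat=\jmath\,\eta^{\qs}(b_i^{\qs})$.
\end{proposition}

\begin{proof}
The $z_i$ commute with each other, and \eqref{eq:detach} gives
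\begin{equation}\label{eq:zr}
z_kp_i^\nat=q^{-((1-\bw)\alpha_k,\alpha_i)}p_i^\nat z_k,\qquad
z_kr_{\tau i}^\nat=q^{((1-\bw)\alpha_k,\alpha_i)}r_{\tau i}^\nat z_k .
\end{equation}
The second exponent is symmetric in $i,k$. Hence $e^\nat$ inherits the Serre relations from $r^\nat$. Next,
\[
[p_i^\nat,e_k^\nat]_q=[p_i^\nat,r_{\tau k}^\nat]_q\,z_k^{-1}=\delta_{ik}c_i .
\]
We have $(1+\theta)\alpha_i-(1-\bw)\alpha_{\tau i}=(1-\tau)\alpha_i$. So \eqref{eq:H} and \eqref{eq:zr} give
\[
\kappa_i^\nat p_k^\nat=q^{((1-\tau)\alpha_i,\alpha_k)}p_k^\nat\kappa_i^\nat,\qquad
\kappa_i^\nat e_k^\nat=q^{-((1-\tau)\alpha_i,\alpha_k)}e_k^\nat\kappa_i^\nat .
\]
This is \eqref{eq:H} for the quasi-split diagram, where $\theta=-\tau$. Finally,
\[
\kappa_iz_{\tau k}=q^{((1+\theta)\alpha_i,(1+\tau)\alpha_k)}z_{\tau k}\kappa_i ,
\]
and the exponent is symmetric in $i,k$. Thus the invertible elements $\kappa_i^\nat$ commute with each other. All defining relations hold, so $\jmath$ exists.

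By \eqref{eq:zr} we have $\kappa_i^\nat e_{\tau i}^\nat=\kappa_ir_i^\nat$. The last assertion follows from \eqref{eq:etab}.
\end{proof}

\subsection{The decomposition}
Recall the algebra $\bA$ from \eqref{eq:A} and \eqref{eq:cross}.

\begin{theorem}\label{thm:main}
There is an algebra isomorphism $\Phi:\bA\to\tUi[D^{-1}]$ which is the identity on $\cN$ and on the $K_j$, $j\in\bI$, and satisfies
\[
\Phi(b_i^{\qs})=b_i^\nat,\qquad \Phi(\kappa_i^{\qs})=\kappa_i^\nat\qquad(i\in\I).
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:j}, the homomorphism $\jmath\,\eta^{\qs}$ sends the generators of $\tUq$ into $\eta(\tUi[D^{-1}])$. Since $\eta$ is injective on $\tUi[D^{-1}]$, we obtain a homomorphism $\Phi:\tUq\to\tUi[D^{-1}]$ with the stated values, and
\begin{equation}\label{eq:etaPhi}
\eta\,\Phi=\jmath\,\eta^{\qs}\quad\text{on }\tUq .
\end{equation}

We check \eqref{eq:cross} on generators. Let $a\in\cN$. By \eqref{eq:H} and \eqref{eq:detach}, both $p_i^\nat$ and $\kappa_ir_i^\nat$ pass $a$ with the factor $q^{(\alpha_i,|a|)}$. So $[b_i^\nat,a]_q=0$. By Proposition~\ref{prop:D}, the element $\kappa_i^\nat$ passes $a$ with the factor $q^{(\nu,|a|)}$, where
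\[
\nu=(1+\theta)\alpha_i+(1+\bw)\alpha_{\tau i}=\alpha_i+\alpha_{\tau i}.
\]
So $[\kappa_i^\nat,a]_q=0$. The relations with $K_j$ hold because $(\alpha_j,|\kappa_i|)=0$ for $j\in\bI$. Hence $\Phi$ extends to $\bA$.

Each $\kappa_i^\nat$ is $\kappa_i$ times a unit of $\cN$. Therefore $\Phi$ maps the subalgebra $H^{\qs}\otimes\cN\otimes\K[K_j^{\pm1}]$ isomorphically onto $\cN H=\cN\rtimes H$. By Proposition~\ref{prop:basis}(1), applied to both diagrams, $\bA$ and $\tUi[D^{-1}]$ are free right modules over these subalgebras. Their bases are $\{m(b^{\qs})\}$ and $\{m(b)\}$.

Let $\mathcal F_n$ be the right $\cN H$-span of the $m(b)$ of length at most $n$. The proof of Proposition~\ref{prop:eta} shows that $\mathcal F_n$ contains every product of $n$ generators $b_i$. Also $\cN H\,b_i\subseteq b_i\,\cN H+\cN H$, because $[b_i^\nat,\cN]_q=0$. Hence $\mathcal F$ is an algebra filtration. Since $b_i^\nat-b_i\in\mathcal F_0$, we get
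\[
m(b^\nat)\in m(b)+\mathcal F_{n-1}\qquad\text{for $m\in\mathfrak M$ of length $n$}.
\]
Thus $\Phi$ sends a basis to a basis.
\end{proof}

\begin{example}\label{ex:AII}
Consider type AII$_3$, where $\I=\{1,2,3\}$, $\bI=\{1,3\}$ and $\tau=\id$. Then $D\doteq e_1e_3$, and $y_j=y_j'=e_j^{-1}$ for $j=1,3$. We find
\[
b_j^\nat e_j=-q^{-1}K_j^{-1}\bigl((q-q^{-1})^2F_jE_j+qK_j+q^{-1}K_j'\bigr),\qquad
\kappa_j^\nat=q^{-4}t_je_j^{-2}.
\]
So $b_j^\nat$ is the Casimir element divided by $E_j$, up to a scalar. Also $b_2^\nat=b_2$ and $\kappa_2^\nat\doteq\kappa_2e_1e_3$. Theorem~\ref{thm:main} says that these elements satisfy the relations of split type $A_3$. For adjacent $i,k$ these are
\[
(b_i^\nat)^2b_k^\nat-(q+q^{-1})b_i^\nat b_k^\nat b_i^\nat+b_k^\nat(b_i^\nat)^2=-(q-q^{-1})^2\kappa_i^\nat b_k^\nat .
\]
For $(i,k)=(j,2)$ this is equivalent to the homogeneous Serre relation between $F_j$ and $B_2$. For $(i,k)=(2,j)$ it is the inhomogeneous Serre relation of type AII.
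\end{example}

\subsection{Recovering $\tUi$}

\begin{lemma}\label{lem:ideal}
A two-sided ideal of $\tbU$ which contains a power of $D$ contains a nonzero element of $\tbU^-$.
\end{lemma}

\begin{proof}
Adjoin square roots of the central elements $K_jK_j'$. The resulting algebra is free over $\tbU$ with a central basis. It is also the tensor product of a Laurent polynomial ring with the Drinfeld--Jimbo quantum group $\mathbf U_\bullet$. So we may work in $\mathbf U_\bullet$.

Choose $\lambda=2n\rho_\bullet$ such that the ideal contains $D_\lambda$. By \cite{JL94} and \cite[\S7.1]{Jo95}, the module $\ad(\mathbf U_\bullet)K_{-2\lambda}$ is isomorphic to $V(\lambda)\otimes V(\lambda)^*$. Its lines of weights $\pm2\lambda$ lie in $\ad(\mathbf U^\pm_\bullet)K_{-2\lambda}$. They are therefore spanned by elements $v_\pm$, where $v_\pm$ is an element of $\mathbf U_\bullet^\pm$ times a Cartan monomial.

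The vector $v_+$ is killed by all $\ad(E_j)$, so its factor in $\mathbf U_\bullet^+$ is central in $\mathbf U_\bullet^+$. By Proposition~\ref{prop:D}, $v_+$ is $D_\lambda$ times a unit, and it lies in the ideal. The vectors $v_\pm$ are the extremal vectors of the same simple summand $V(2\lambda)$. Two-sided ideals are stable under the adjoint action, so $v_-$ lies in the ideal too.
\end{proof}

\begin{theorem}\label{thm:HC}
An element $x\in\tUi[D^{-1}]$ lies in $\tUi$ if and only if $\tbU x\tbU$ is a finitely generated right $\tbU$-module.
\end{theorem}

\begin{proof}
Necessity follows from Proposition~\ref{prop:basis}(2), since $\tbU$ is noetherian.

Conversely, let $X$ be the image of $\tbU x\tbU$ in $\tUi[D^{-1}]/\tUi$. Each of its finitely many generators as a right module is killed on the left by a power of $D$. So the left annihilator of $X$ is a two-sided ideal of $\tbU$ containing a power of $D$. By Lemma~\ref{lem:ideal}, it contains a nonzero element of $\tbU^-$.

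On the other hand, $\tUi$ is a free left $\tbU$-module. Hence $\tUi[D^{-1}]/\tUi$ is a direct sum of copies of the left module
\[
\tbU[D^{-1}]/\tbU\cong\tbU^-\otimes\tbU^0\otimes(\cN/\cN_+).
\]
This module is free over the domain $\tbU^-$. Therefore $X=0$.
\end{proof}

\section{The coideal structure}\label{sec:twist}

In this section we show that $\Phi$ intertwines the two coactions of $\tU$ up to a twist.

\subsection{The twist}
Let $\mathfrak m$ be the augmentation ideal of $\tbU^+$. For an algebra $A$, let $A\widehat\otimes\tU$ be the completion of $A\otimes\tU$ with respect to the left ideals $A\otimes\tU\mathfrak m^n$. It is an algebra: for each $u\in\tU$ and each $n$, the defining relations of $\tU$ give $\mathfrak m^{n'}u\subseteq\tU\mathfrak m^n$ for large $n'$.

The quasi $R$-matrix of $\tbU$ is a sum $\Theta_\bullet=\sum_{\nu\in\N\bI}\Theta_\nu$, with $\Theta_\nu\in\tU^-_{-\nu}\otimes\tU^+_\nu$ and $\Theta_0=1\otimes1$. For $j\in\bI$, its intertwining property \cite[Theorem 4.1.2]{Lus93} can be written as
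\begin{align}
(f_j\otimes K_j'+1\otimes f_j)\,\Theta_\bullet&=\Theta_\bullet\,(f_j\otimes K_j+1\otimes f_j),\label{eq:Thf}\\
(e_j\otimes K_j^{-1}+1\otimes e_j)\,\Theta_\bullet&=\Theta_\bullet\,(e_j\otimes K_j^{-1}+t_j\otimes e_j).\label{eq:The}
\end{align}
By Lemmas~\ref{lem:y} and \ref{lem:Serre}, there is a homomorphism
\[
\mathsf y:\langle f_j,e_j,t_j\mid j\in\bI\rangle\longrightarrow\cN,\qquad f_j\mapsto y_j,\quad e_j\mapsto e_j,\quad t_j\mapsto0 .
\]
Define the invertible element
\[
\cJ=(\mathsf y\otimes\id)(\Theta_\bullet)\in\cN\widehat\otimes\tU .
\]
Write $\delta(x)=x\otimes K_{|x|}$ for homogeneous $x$. Applying $\mathsf y\otimes\id$ to \eqref{eq:Thf} and \eqref{eq:The} gives
\begin{align}
\cJ^{-1}(y_i\otimes K_i'+1\otimes f_i)\,\cJ&=\delta(y_i)+1\otimes f_i &&(i\in\I),\label{eq:Jf}\\
\cJ^{-1}\Delta(a)\,\cJ&=\delta(a) &&(a\in\cN_+).\label{eq:Je}
\end{align}
For $i\in\wI$, equation \eqref{eq:Jf} holds because $f_i$ commutes with $\tbU^+$. By \eqref{eq:Je}, $\Delta(D)$ is invertible. So $\Delta$ extends to a homomorphism $\tUi[D^{-1}]\to\tUi[D^{-1}]\widehat\otimes\tU$, and \eqref{eq:Je} holds for all $a\in\cN$.

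\subsection{The intertwining relation}
We lift the coproduct to $\bB\rtimes H$. Keep $\Delta$ on $H$ and $\bE$, and put
\[
\Delta(p_i)=p_i\otimes K_i'+1\otimes f_i\quad(i\in\I),\qquad \Delta(r_j)=r_j\otimes K_j\quad(j\in\bI).
\]
These formulas respect the Serre relations by Lemma~\ref{lem:sum}(1). In each bracket of \eqref{eq:B} the mixed terms cancel, and the first bracket becomes $\delta_{ik}c_i(1\otimes t_i+1\otimes(1-t_i))$. So we get a homomorphism $\Delta:\bB\rtimes H\to(\bB\rtimes H)\otimes\tU$. It satisfies $\Delta\eta=(\eta\otimes\id)\Delta$.

For $k\in\wI$, equation \eqref{eq:dr} shows that $\delta(r_k)$ is the only term of $\Delta(r_k)$ whose first factor involves $e_{\tau k}$. Thus
\begin{equation}\label{eq:Dr}
\Delta(r_k)-\delta(r_k)\in(1\otimes\bE_{>0})\,\delta(\cN_+)\qquad(k\in\I),
\end{equation}
where $\bE_{>0}$ is the augmentation ideal of $\bE$. Hence $\Delta$ induces a homomorphism $\bB'[D^{-1}]\to\bB'[D^{-1}]\widehat\otimes\tU$. Put $\Delta'(x)=\cJ^{-1}\Delta(x)\cJ$.

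\begin{proposition}\label{prop:coact}
For all $i\in\I$, we have
\begin{gather*}
\Delta'(\kappa_i^\nat)=\kappa_i^\nat\otimes K_{\tau i}K_i',\qquad
\Delta'(p_i^\nat)=p_i^\nat\otimes K_i'+1\otimes f_i,\\
\Delta'(e_i^\nat)=e_i^\nat\otimes K_i^{-1}+1\otimes e_i .
\end{gather*}
\end{proposition}

\begin{proof}
The element $\cJ$ has total weight zero, so it commutes with $\Delta(H)$. The first formula then follows from \eqref{eq:Je}, since $\bw\alpha_{\tau i}+|z_{\tau i}|=\alpha_{\tau i}$.

By \eqref{eq:detach}, $\cJ$ also commutes with $p_i^\nat\otimes K_i'$ and with $\delta(r_i^\nat)$. Write
\[
\Delta(p_i^\nat)=p_i^\nat\otimes K_i'+(y_i\otimes K_i'+1\otimes f_i)-\Delta(y_i).
\]
Now \eqref{eq:Jf} and \eqref{eq:Je} give the second formula.

For the third formula, note that
\[
\Delta'(r_k^\nat)-\delta(r_k^\nat)=\cJ^{-1}\bigl(\Delta(r_k)-\delta(r_k)+\delta(y_k')\bigr)\cJ-\delta(y_k').
\]
We have $\cJ-1\in\overline{(1\otimes\bE_{>0})\delta(\cN)}$, where the bar denotes closure. By \eqref{eq:Dr}, the right-hand side above lies in the same space. Multiplying by $\delta(z_i)^{-1}$, with $k=\tau i$, we may therefore write
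\[
\Delta'(e_i^\nat)=\delta(e_i^\nat)+1\otimes e_i+\sum_s(1\otimes x_s)\,\delta(a_s).
\]
Here $(a_s)$ is a homogeneous basis of $\cN$, and $x_s\in\bE_{>0}$ has degree $-\alpha_i-|a_s|$.

Apply $\Delta'$ to the relation $[p_l^\nat,e_i^\nat]_q=\delta_{li}c_i$, for $l\in\I$. The first two terms of $\Delta'(e_i^\nat)$ already contribute $\delta_{li}c_i$, by the computation made above for $\Delta(p_l)$ and $\Delta(e_i)$. By \eqref{eq:detach}, the $q$-commutator of $p_l^\nat\otimes K_l'$ with each remaining term is zero. What is left is
\[
\sum_s\bigl(1\otimes[f_l,x_s]_q\bigr)\,\delta(a_s)=0 .
\]
Hence $\partial_l(x_s)=0$ for all $l$ and $s$. So $x_s=0$ by \eqref{eq:ker}.
\end{proof}

Let $\Delta^{\qs}:\bA\to\bA\otimes\tU$ be given by the coproduct on $\tUq$, by $\delta$ on $\cN$, and by $K_j\mapsto K_j\otimes K_j$. Let $\mathcal C$ be the monoidal category of $\tU$-modules in which every vector is killed by a power of $\mathfrak m$. It contains all integrable modules.

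\begin{theorem}\label{thm:twist}
For all $x\in\bA$, we have
\begin{equation}\label{eq:twist}
\Delta\bigl(\Phi(x)\bigr)=\cJ\cdot(\Phi\otimes\id)\Delta^{\qs}(x)\cdot\cJ^{-1}.
\end{equation}
Moreover,
\begin{equation}\label{eq:cocycle}
(\id\otimes\Delta)(\cJ)=(\cJ\otimes1)\cdot(\delta\otimes\id)(\cJ).
\end{equation}
Consequently $\Phi$ and $\cJ$ identify the categories of $\tUi[D^{-1}]$-modules and of $\bA$-modules as right module categories over $\mathcal C$.
\end{theorem}

\begin{proof}
The formulas of Proposition~\ref{prop:coact} are those which define $\Delta$ on $\bB^{\qs}\rtimes H^{\qs}$. In other words, $\Delta'\jmath=(\jmath\otimes\id)\Delta$. Together with \eqref{eq:etaPhi}, this proves \eqref{eq:twist} on $\tUq$. On $\cN$ the identity is \eqref{eq:Je}, and on the $K_j$ it is clear.

By \eqref{eq:Je}, both sides of \eqref{eq:cocycle} conjugate $a\otimes K_{|a|}\otimes K_{|a|}$ into $(\Delta\otimes\id)\Delta(a)$, for $a\in\cN_+$. Their ratio $Z$ thus commutes with every $a\otimes K_{|a|}\otimes K_{|a|}$. Write $Z=\sum_\nu Z_\nu$, where the first factor of $Z_\nu$ has degree $\nu$ and the other two have total weight $\nu$. Then $Z_0=1$. The commutation says that $[n,\cN]_q=0$ for each first factor $n$ of $Z_\nu$. By Lemma~\ref{lem:normal}, $Z_\nu=0$ for $\nu\ne0$.

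Let $M$ be a $\tUi[D^{-1}]$-module and let $V\in\mathcal C$. By \eqref{eq:twist}, $\cJ$ is a natural isomorphism between the two module structures on $M\otimes V$. By \eqref{eq:cocycle}, it is compatible with tensor products in $V$.
\end{proof}

\section{\texorpdfstring{$\mathrm i$}{i}Braid group symmetries}\label{sec:braid}

In this section we construct the ibraid group symmetries of $\tUi$ from those of $\tUq$.

\subsection{Recollections}
A \emph{finite subdiagram} will mean a $\tau$-stable subset $S\supseteq\bI$ of finite type. Its iquantum group is a subalgebra $\tUi_S\subseteq\tUi$, and its longest Weyl group element is $w_S$.

Let $i\in\wI$ be such that $S=\bI\cup\{i,\tau i\}$ is of finite type. Put $\br_i=w_S\bw$. Define a diagram automorphism $\pi=\pi_i$ of $S$ by $\alpha_{\pi k}=-w_S\tau\alpha_k$. Then $\br_i\alpha_j=\alpha_{\pi j}$ for $j\in\bI$. The $\br_i$ generate the relative Weyl group $W^\circ$, and a reduced product in $W^\circ$ is length-additive in $W$ \cite[\S2]{DK19}.

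Write $\TT_i=\TT''_{i,+1}$ for the ibraid group symmetry, and $\TT_w$ for the product along a reduced expression of $w\in W^\circ$. The following properties are proved in \cite{WZ23} in finite type, in \cite{Z23} for quasi-split diagrams, and in \cite[\S3]{LZ26} in general.
\begin{enumerate}
\item[(T1)] The $\TT_i$ satisfy the braid relations of $W^\circ$. The automorphism $\TT_i$ acts on degrees by $\br_i$ and on $\tbU$ by $\pi_i$. Also $\TT_i(\kappa_\lambda)\doteq\kappa_{\br_i\lambda}$.
\item[(T2)] $\TT_i^{-1}(b_k)\doteq\tT_{\bw}^2(b_{\pi k})\,\kappa_{\theta\alpha_{\pi k}}$ for $k\in\{i,\tau i\}$.
\item[(T3)] Let $w\in W^\circ$ be supported on a finite subdiagram $S$, and let $k\notin S$. Then $\TT_w(b_k)\in\tUi_Sb_k\tUi_S$. Its component with weights in $-\alpha_k+\Z S$ is $\tT_w(f_k)$.
\item[(T4)] For a quasi-split diagram of finite type, $w\alpha_k=\alpha_l$ implies $\TT_w(b_k)=b_l$ and $\TT_w(\kappa_k)=\kappa_l$ \cite[Theorem 7.13]{WZ23}.
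\end{enumerate}
The last assertion of (T3) comes from the defining intertwining relation. Iterating that relation gives
\[
\widetilde{\mathscr T}_w^{-1}\bigl(\TT_w(b_k)\bigr)=\Upsilon^{-1}b_k\Upsilon .
\]
Here $\Upsilon$ is a partial quasi $K$-matrix in the completion of $\tU_S^+$, so it commutes with $f_k$. The map $\widetilde{\mathscr T}_w$ is a rescaling of $\tT_w$ with the same value on $f_k$.

We also use that $\tT_j^{\pm1}(b_k)\in\tbU b_k\tbU$ for $j\in\bI$ and $k\in\wI$ \cite[Theorem 4.2]{BW18}.

\subsection{Construction from the quasi-split case}
From now on we identify $\bA$ with $\tUi[D^{-1}]$ by $\Phi$. The elements $\br_i$, $\bw$ and $w_S$ are fixed by $\tau$. Hence they belong to the relative Weyl group of the quasi-split diagram.

Define $\TT_i^\nat$ to be $\TT^{\qs}_{\br_i}$ on $\tUq$, and $\pi_i$ on $\cN$ and the $K_j$. All degrees are transformed by the isometry $\br_i$, so \eqref{eq:cross} is preserved. Thus $\TT_i^\nat$ is an automorphism of $\bA$. The next proof uses (T1) and (T4) for the quasi-split diagram only.

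\begin{theorem}\label{thm:braid1}
The automorphisms $\TT_i^\nat$ preserve $\tUi$, act on $\tbU$ by $\pi_i$, and satisfy the braid relations of $W^\circ$.
\end{theorem}

\begin{proof}
Let $j\in\bI$. By (T4), $\TT_i^\nat$ sends $b_j^\nat$ and $\kappa_j^\nat$ to $b_{\pi j}^\nat$ and $\kappa_{\pi j}^\nat$. It sends $y_j,y_j',z_j$ to $y_{\pi j},y'_{\pi j},z_{\pi j}$, by the uniqueness in Lemma~\ref{lem:y}. By \eqref{eq:natural}, it therefore acts on $\tbU$ by $\pi$. An automorphism of $\tUi[D^{-1}]$ which preserves $\tbU$ preserves $\tUi$, by Theorem~\ref{thm:HC}.

The two sides of a braid relation of $W^\circ$ are length-additive factorizations of one element $w$. So both act on $\tUq$ by $\TT_w^{\qs}$. Both act on $\cN$ and the $K_j$ through the permutation of $\bI$ induced by $w$.
\end{proof}

\subsection{Comparison}
Let $S$ be a finite subdiagram and let $k\notin S$. Put
\[
\cM=\tUi_S[D^{-1}]\,b_k\,\tUi_S[D^{-1}].
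\]
For $x\in\cM$, let $\pr(x)$ be the component of $\eta(x)$ in which $\kappa_k$ has exponent zero. Thus $\pr(ab_ka')=\eta(a)p_k\eta(a')$. If $x\in\tUi_Sb_k\tUi_S$, then $\pr(x)$ is the image under $\eta$ of the component of $x$ with weights in $-\alpha_k+\Z S$.

Let $w$ be a $\tau$-fixed element supported on $S$. By (T3) for the quasi-split diagram and \eqref{eq:etaPhi}, we have $\TT_w^{\qs}(b_k^{\qs})\in\cM$ and
\begin{equation}\label{eq:prqs}
\pr\bigl(\TT_w^{\qs}(b_k^{\qs})\bigr)=u(p^\nat),\qquad\text{where }u=\tT_w(f_k)\in\tU^- .
\end{equation}

\begin{lemma}\label{lem:pr}
The map $\pr$ is injective on $\cM$.
\end{lemma}

\begin{proof}
Let $\pr(x)=0$. Since $Db_k\doteq b_kD$, we may multiply $x$ on the right by a power of $D$ and assume that $x\in\tUi_Sb_k\tUi_S$. Then $\eta(x)\in\eta(\tUi_S)\kappa_kr_k\eta(\tUi_S)$. As $\tau k\notin S$, the generator $e_{\tau k}$ occurs in every term of the triangular expansion of $\eta(x)$. But if $x\ne0$, the leading term of $\eta(x)$ is a nonzero element of $\sum_m m(p)\cN_+H$. Hence $x=0$.
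\end{proof}

\begin{proposition}\label{prop:square}
For $k\in\wI$, we have $\tT_{\bw}^2(b_k)\doteq\TT^{\qs}_{\bw}(b_k^{\qs})\,D_{\bw\alpha_k}$.
\end{proposition}

\begin{proof}
Take $S=\bI$. Put $u=\tT_{\bw}(f_k)$ and
\[
X=\pr\bigl(\tT_{\bw}^2(b_k)\bigr)=\eta\bigl(\tT_{\bw}(u)\bigr).
\]
By \eqref{eq:prqs} and Lemma~\ref{lem:pr}, we have $X\neq0$, and it suffices to show that $X\doteq u(p^\nat)D_{\bw\alpha_k}$.

Let $V\subseteq\tU^-$ be spanned by the brackets $[f_{j_1},\dots,[f_{j_n},f_k]_q\cdots]_q$ with $n\geq0$ and all $j_s\in\bI$. This is the simple module generated by $f_k$ under the right adjoint action of $\tbU$. Its component of degree $\bw\alpha_k$ is the line $\K u$; cf.\ \cite[Lemma 3.5]{Ko14}.

By \eqref{eq:h}, $\eta(v)=v(p)$ for $v\in V$. By \eqref{eq:detach}, the space $V(p^\nat)\cN$ is an $\cN$-bimodule which is stable under $[p_j,-]_q=[p_j^\nat+y_j,-]_q$ for $j\in\bI$. It contains $p_k$, so it contains $\eta(u)$. By \eqref{eq:Tw}, we have $\tT_{\bw}(u)\in\cN_+u\,\cN_+$. Hence
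\[
X=\sum_sv_s(p^\nat)\,a_s ,
\]
where $(v_s)$ is a homogeneous basis of $V$ and $a_s\in\cN$ has degree $\alpha_k-|v_s|$. The $v_s(p^\nat)$ are linearly independent over $\cN$, since their leading terms are the $v_s(p)$.

By \eqref{eq:Tw} again, $\tT_{\bw}^2(e_j)\doteq t_je_j$. Applying $\tT_{\bw}^2$ to $[f_k,e_j]_q=0$ therefore gives
\[
Xa=q^{-(\alpha_k,|a|)}aX\qquad(a\in\cN).
\]
So $a_sa=q^{-(\alpha_k+|v_s|,|a|)}aa_s$. If $a_s\neq0$, Lemma~\ref{lem:normal} gives $a_s\doteq D_{|v_s|}$ and $\alpha_k-|v_s|=(\bw-1)|v_s|$. Thus $|v_s|=\bw\alpha_k$, as required.
\end{proof}

\begin{theorem}\label{thm:braid2}
We have $\TT_i=\TT_i^\nat\circ\varpi$, where $\varpi$ is an automorphism of $\tUi$ with the following properties. It fixes $\tbU$ and the $B_k$ with $k\in\wI\setminus\{i,\tau i\}$. It multiplies $B_i$, $B_{\tau i}$ and each $\kappa_k$ by a nonzero scalar.
\end{theorem}

\begin{proof}
Put $S=\bI\cup\{i,\tau i\}$ and $\varpi=(\TT_i^\nat)^{-1}\TT_i$. By (T1) and Theorem~\ref{thm:braid1}, $\varpi$ fixes $\tbU$. Under $\Phi$ we have
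\begin{equation}\label{eq:kappa}
\kappa_\lambda^{\qs}\doteq\kappa_\lambda D_{-\tau\lambda}.
\end{equation}
Also $\pi(D_\lambda)\doteq D_{\br_i\lambda}$. Hence $\TT_i^\nat(\kappa_\lambda)\doteq\kappa_{\br_i\lambda}$, and $\varpi$ rescales the $\kappa_k$.

Let $k\notin S$ and put $u=\tT_{\br_i}(f_k)$. Since $\tT_{\br_i}$ permutes the $E_j$, $j\in\bI$, the element $u$ commutes with them. Using (T3), and then Lemma~\ref{lem:sum}(2) twice, we get
\[
\pr\bigl(\TT_i(b_k)\bigr)=u(h+p)=u(p)=u(p^\nat+y)=u(p^\nat).
\]
Here $h$ is the family in \eqref{eq:h}. By \eqref{eq:prqs} and Lemma~\ref{lem:pr}, $\TT_i(b_k)=\TT_i^\nat(b_k)$. So $\varpi$ fixes $b_k$.

Now let $k\in\{i,\tau i\}$. Let $s$ be the longest element for $\{k,\tau k\}$, and write $w_S=sw'$. Define $l$ by $\alpha_l=-s\tau\alpha_k$, so that $w'\alpha_{\pi k}=\alpha_l$. For the quasi-split diagram, (T2) and (T4) give
\[
(\TT^{\qs}_{w_S})^{-1}(b_k^{\qs})\doteq(\TT^{\qs}_{w'})^{-1}\bigl(b_l^{\qs}\kappa^{\qs}_{-\tau\alpha_l}\bigr)\doteq b^{\qs}_{\pi k}\,\kappa^{\qs}_{-\tau\alpha_{\pi k}} .
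\]
We have $(\TT_{\br_i}^{\qs})^{-1}=\TT_{\bw}^{\qs}(\TT^{\qs}_{w_S})^{-1}$. Using \eqref{eq:kappa}, Proposition~\ref{prop:square} and (T2), in this order, we obtain
\begin{align*}
(\TT_i^\nat)^{-1}(b_k)&\doteq\TT^{\qs}_{\bw}(b^{\qs}_{\pi k})\,\kappa^{\qs}_{\theta\alpha_{\pi k}}
\doteq\TT^{\qs}_{\bw}(b^{\qs}_{\pi k})\,D_{\bw\alpha_{\pi k}}\,\kappa_{\theta\alpha_{\pi k}}\\
&\doteq\tT_{\bw}^2(b_{\pi k})\,\kappa_{\theta\alpha_{\pi k}}\doteq\TT_i^{-1}(b_k).
\end{align*}
Thus $\varpi$ rescales $\TT_i^{-1}(b_k)$, and hence $\tT_{\bw}^2(b_{\pi k})$. Since $b_{\pi k}\in\tbU\tT_{\bw}^2(b_{\pi k})\tbU$ and $\varpi$ fixes $\tbU$, it rescales $b_{\pi k}$. Finally, $\pi$ permutes $\{i,\tau i\}$.
\end{proof}

\section{Applications}\label{sec:app}

In this section we insert known descriptions of $\tUq$ into Theorems~\ref{thm:main} and \ref{thm:HC}. The only requirement is that they respect the degree.

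\subsection{$\mathrm i$Hall algebras}
Suppose that the Cartan matrix is symmetric and that $(\I,\tau)$ underlies a virtually acyclic iquiver $(Q,\tau)$, in the sense of \cite{LW23}. By \cite{LW22,LW23}, $\tUq$ is isomorphic to the generic composition subalgebra $\widetilde{\mathcal C}(Q,\tau)$ of the iHall algebra. The generator $b_i^{\qs}$ corresponds to a multiple of the class of the simple module $S_i$, and the degree corresponds to the dimension vector.

Let $Q_\bullet$ be a Dynkin quiver with underlying diagram $\bI$. By \cite{Ri90}, $\cN_+$ is the generic twisted Hall algebra $\mathcal H(Q_\bullet)$, graded by minus the dimension vector. We extend scalars to $\K$.

\begin{corollary}\label{cor:Hall}
For every admissible Satake diagram with such an underlying pair $(\I,\tau)$, there is an isomorphism
\[
\tUi[D^{-1}]\cong\bigl(\widetilde{\mathcal C}(Q,\tau)\botimes\mathcal H(Q_\bullet)[D^{-1}]\bigr)\rtimes\K[K_j^{\pm1}\mid j\in\bI].
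\]
It sends the $B_i$ $(i\in\wI)$ and the $K_j^{-1}E_j$ $(j\in\bI)$ to multiples of the classes of simple modules in the first and second factors. The image of $\tUi$ is the subalgebra described in Theorem~\ref{thm:HC}.
\end{corollary}

In finite type this covers all Satake diagrams of types $D$ and $E$, type AII, and types AIII and AIV of odd rank.

\subsection{Drinfeld presentations}
Suppose that $\I$ is of untwisted affine type and that $\tau$ fixes the affine vertex $0$. Then $\tUq$ has a Drinfeld presentation \cite{LW21,Z22,LWZ,LPWZ25}. Its generators are Cartan elements, the modes $B_{i,n}$ $(n\in\Z)$ of the real currents, and commuting elements $H_{i,m}$ $(m\ge1)$, for $i\ne0$. The degrees of $B_{i,n}$ and $H_{i,m}$ are congruent to $\alpha_i$ and $0$ modulo the imaginary root.

\begin{corollary}\label{cor:Dr}
For every admissible Satake diagram with such an underlying pair $(\I,\tau)$, the algebra $\tUi[D^{-1}]$ is generated by $\cN\rtimes\K[K_j^{\pm1}\mid j\in\bI]$ and the Drinfeld generators of $\tUq$. A complete set of relations consists of the quasi-split current relations, the relations \eqref{eq:cross} for the Cartan generators, and
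\begin{gather*}
B_{i,n}e_j=q^{-(\alpha_i,\alpha_j)}e_jB_{i,n},\qquad K_jB_{i,n}=q^{-(\alpha_i,\alpha_j)}B_{i,n}K_j,\\
H_{i,m}e_j=e_jH_{i,m},\qquad K_jH_{i,m}=H_{i,m}K_j\qquad(j\in\bI).
\end{gather*}
\end{corollary}

For example, in affine type AII the black vertices are pairwise non-adjacent, and $\cN$ is a Laurent polynomial ring. The localized iquantum group is then a twisted tensor product of the affine iquantum group of type AI and a quantum torus, with formulas as in Example~\ref{ex:AII}. These two types correspond to the symplectic and orthogonal twisted $q$-Yangians \cite[\S11]{Ko14}.

\subsection{Quantum groups}
The case $\bI=\I$ is a statement about quantum groups alone.

\begin{corollary}
Let $\tU$ be of finite type and let $\tau=-w_0$. Then
\[
\tU[D^{-1}]\cong\bigl(\tUq\botimes\bE[D^{-1}]\bigr)\rtimes\K[K_i^{\pm1}\mid i\in\I].
\]
\end{corollary}

Thus the quasi-split iquantum group occurs in $\tU[D^{-1}]$ in two ways: as a coideal subalgebra, and as the factor complementary to a localized Borel subalgebra.

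\end{document}
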